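\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ad}{\mathfrak{a}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wt}{\mathrm{wt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Kauffman Polynomials and Whitehead Doubles]{On the Kauffman Polynomial of a Knot and the HOMFLY-PT Polynomial of Its Whitehead Doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kidwell and Stoimenow asked whether the $z$-degree of the HOMFLY-PT polynomial of a Whitehead double of a non-trivial knot $K$ is always $2d+2$, where $d$ is the $z$-degree of the Kauffman polynomial of $K$. We show that the answer is no.

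We introduce a sequence $K_k$ of closed $11$-braids and expand both polynomials over a common set of states. One state has larger weight than all the others, and a parity condition removes it from the Kauffman side.

By restricting to $\gl(2)\times\gl(N-4)\times\gl(2)\subset\gl(N)$, we prove that this state does contribute to the HOMFLY-PT side. As a result, the proposed equality fails by at least $8k-O(1)$. The knots $K_k$ are hyperbolic for large $k$.
\end{abstract}

\maketitle

\tableofcontents

\section{The Kidwell-Stoimenow Problem}\label{sec-problem}

\subsection{Two degrees} Put $z=q-q^{-1}$ and $\delta=(a-a^{-1})/z$. Our normalizations are those of \cite{Wu-KV}. The Kauffman polynomial \cite{Kauffman} of unoriented framed links is determined by
\begin{equation}\label{Kauffman-skein}
\begin{cases}
P(\bigcirc)=\delta+1, \\
P(L_+)-P(L_-)=z\,(P(L_0)-P(L_\infty)), \\
\text{a positive curl multiplies } P \text{ by } a,
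\end{cases}
\end{equation}
and the HOMFLY-PT polynomial \cite{HOMFLY,PT} of oriented framed links is determined by
\begin{equation}\label{HOMFLY-skein}
\begin{cases}
R(\bigcirc)=\delta, \\
R(L_+)-R(L_-)=z\,R(L_0), \\
\text{a positive curl multiplies } R \text{ by } a.
\end{cases}
\end{equation}
Both take values in $\zed[a^{\pm1},z^{\pm1}]\subset\Q(a,q)$.

For $f\in\Q(a,q)$, let $\deg f$ be the degree of $f$ as a rational function of $q$ over the field $\Q(a)$. On $\zed[a^{\pm1},z^{\pm1}]$, this is the highest power of $z$. For a knot $K$, set
\begin{equation}\label{eq-degrees}
d_P(K)=\deg\frac{P(K)}{\delta+1}=\deg P(K), \qquad d_R(K)=\deg\frac{R(K)}{\delta}=\deg R(K)+1.
\end{equation}
These numbers do not depend on the framing. They are the maximal $z$-degrees of the usual Kauffman and HOMFLY-PT polynomials, which take the value $1$ on the unknot.

\subsection{The problem} By a Whitehead double, we mean one with any number of twists and with either clasp. The following question of Kidwell and Stoimenow \cite{KS} is Problem 1.18 in Ohtsuki's list \cite{Ohtsuki}.

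\begin{question}\label{question-KS}
Let $K$ be a non-trivial knot and $W(K)$ a Whitehead double of $K$. Is it true that
\begin{equation}\label{eq-KS}
d_R(W(K))=2\,d_P(K)+2\,?
\end{equation}
\end{question}

By Morton's inequality \cite{Morton}, the left side of \eqref{eq-KS} is at most twice the canonical genus of $W(K)$. So a positive answer would bound this genus from below in terms of the Kauffman polynomial of $K$. Equation \eqref{eq-KS} holds for $(2,n)$ torus knots by Tripp \cite{Tripp} and for $2$-bridge knots by Nakamura \cite{Nakamura}. Further families of alternating knots were treated by Brittenham and Jensen \cite{BJ} and by Jang and Lee \cite{JL}. Gruber \cite{Gruber} restated the question as a conjecture about links, reduced it to prime links and proved it for algebraic alternating links. The main structural evidence is Rudolph's congruence \cite{Rudolph}, which we recall in Remark \ref{remark-Rudolph}.

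\subsection{A sequence of closed $11$-braids}\label{subsec-knots} Divide the strands of the braid group $B_{11}$ into the four blocks
\[
\{1,2,3\},\quad \{4,5,6\},\quad \{7,8,9\},\quad \{10,11\},
\]
of sizes $(m_1,m_2,m_3,m_4)=(3,3,3,2)$. Let $\Delta\in B_{11}$ be the positive half twist, and let
\[
\tau=(\sigma_1\sigma_2)^3(\sigma_4\sigma_5)^3(\sigma_7\sigma_8)^3\sigma_{10}^2
\]
be the product of the full twists of the blocks. Let $\eta$ be the positive braid on the first nine strands obtained from $\sigma_1\sigma_2\in B_3$ by replacing each strand with three parallel strands. It permutes the first three blocks cyclically. Define
\begin{equation}\label{eq-braids}
\gamma'=\eta\,\sigma_1\sigma_2\sigma_{10}, \qquad \gamma=\gamma'\sigma_9, \qquad \omega=\Delta^2\tau^{-5}, \qquad \beta_k=\gamma\,\omega^k .
\end{equation}
The permutation of $\gamma'$ is the product of a $9$-cycle on $\{1,\dots,9\}$ and the transposition of $10$ and $11$. The factor $\sigma_9$ joins these two cycles, and $\omega$ is a pure braid. So the closure of $\beta_k$ is a knot. We call it $K_k$ and give it the blackboard framing.

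\begin{theorem}\label{thm-main}
There are integers $C_1$ and $C_2$ such that, for every sufficiently large $k$, the knot $K_k$ is hyperbolic and every Whitehead double $W(K_k)$ satisfies
\begin{equation}\label{eq-main}
d_R(W(K_k))=232k+C_1, \qquad d_P(K_k)\leq 112k+C_2.
\end{equation}

In particular, the answer to Question \ref{question-KS} is no. The difference $d_R(W(K))-2\,d_P(K)$ is unbounded even on hyperbolic knots of braid index at most $11$.
\end{theorem}

\begin{remark}\label{remark-credit}
Our approach resembles Wu's proof \cite{Wu-KV} that the $\so(6)$ Kauffman polynomial equals the $2$-colored $\mathfrak{sl}(4)$ polynomial. Wu trades orientation for color to get an unoriented invariant in type A. He then expands the two invariants by restricting to block diagonal subalgebras, and matches the resulting states. We also compare two expansions, but find a state that has no match. The restriction in Subsection \ref{subsec-restriction} is the one underlying the composition product \cite{Wu-MFW}, and we need only its extreme term.

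The reduction of Question \ref{question-KS} to the polynomial $A$ of Subsection \ref{subsec-adjoint} is known \cite{Gruber,Rudolph}. Expanding a closed braid in the eigenspaces of full twists is a standard technique; see \cite{RJ}. The parity of the number of strands is also known to affect the $a$-degree of the Kauffman polynomial of torus knots \cite{EF}.
\end{remark}

We prove Theorem \ref{thm-main} in Subsection \ref{subsec-proof}.

\section{A Common State Sum for the Two Polynomials}\label{sec-state-sum}

\subsection{Reshetikhin-Turaev invariants}\label{subsec-RT} We collect here the facts about quantum groups that we use. They can be found in \cite{CP,RT,Turaev}. Throughout, $N$ is a large integer.

For a partition $\lambda=(\lambda_1,\lambda_2,\dots)$, write $|\lambda|=\sum_i\lambda_i$ and
\begin{equation}\label{eq-content}
c(\lambda)=\sum_{(i,j)\in\lambda}(j-i)=\sum_i\frac{\lambda_i(\lambda_i+1-2i)}{2}.
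\end{equation}
Let $V_\lambda$ be the simple $U_q(\so(N))$-module of highest weight $\lambda$. Let $V_{\lambda,\mu}$ be the simple $U_q(\gl(N))$-module of highest weight $(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1)$. We write $\ad=V_{(1),(1)}$ for the adjoint module, which has dimension $N^2-1$.

\begin{enumerate}[(a)]
\item The invariant of a framed link colored by $V_{(1)}$ is $P|_{a=q^{N-1}}$, and the invariant of a framed link colored by $V_{(1),\emptyset}$ is $R|_{a=q^N}$. The invariant of a closed $m$-braid colored by a module $E$ is the quantum trace $\tr_q$ of the braid acting on $E^{\otimes m}$.

\item The twist acts on $V_\lambda$ and on $V_{\lambda,\mu}$ by the scalars
\[
\theta_{V_\lambda}=a^{|\lambda|}q^{2c(\lambda)}\big|_{a=q^{N-1}}, \qquad
\theta_{V_{\lambda,\mu}}=a^{|\lambda|+|\mu|}q^{2c(\lambda)+2c(\mu)}\big|_{a=q^N}.
\]
If $E$ is simple, the full twist of $m$ strands acts on every simple summand $E'$ of $E^{\otimes m}$ by $\theta_{E'}\theta_E^{-m}$.

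\item Weights and tensor product multiplicities are the classical ones. More precisely, for $q=e^\hbar$, the modules, the braidings and the decompositions into simple summands are defined over $\C[[\hbar]]$. At $\hbar=0$, they become the classical modules, the permutations of tensor factors and the classical decompositions.

\item Suppose $N>2m$. The simple summands of $V_{(1)}^{\otimes m}$ have the form $V_\lambda$ with $|\lambda|\leq m$ and $|\lambda|\equiv m \pmod 2$. Those of $\ad^{\otimes m}$ have the form $V_{\lambda,\mu}$ with $|\lambda|=|\mu|\leq m$. The summand $V_{(1^m),(1^m)}$ of $\ad^{\otimes m}$ has multiplicity one.
\end{enumerate}

The first coordinate of a weight of $V_\lambda$ or $V_{\lambda,\mu}$ is at most $\lambda_1$, and the last coordinate of a weight of $V_{\lambda,\mu}$ is at least $-\mu_1$. This gives one more fact.

\begin{enumerate}[(a)]
\setcounter{enumi}{4}
\item If $V_\Lambda$ is a summand of $\bigotimes_i V_{\lambda^i}$, then $\Lambda_1\leq\sum_i\lambda^i_1$. If $V_{\Lambda,\Lambda'}$ is a summand of $\bigotimes_i V_{\lambda^i,\mu^i}$, then $\Lambda_1\leq\sum_i\lambda^i_1$ and $\Lambda'_1\leq\sum_i\mu^i_1$.
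\end{enumerate}
Here and below, $\Lambda'$ is simply a second partition, and not the transpose of $\Lambda$.

\subsection{Orientation, color and Whitehead doubles}\label{subsec-adjoint} For a framed knot $K$, let $K^{\uparrow\downarrow}$ be the link formed by two parallel copies of $K$ with opposite orientations. Define
\begin{equation}\label{eq-def-A}
A(K)=R(K^{\uparrow\downarrow})-1.
\end{equation}
We may reverse one component of $K^{\uparrow\downarrow}$ if we also replace its color by the dual one. (For $\mathfrak{sl}(N)$, this is the change $1\leadsto N-1$ of \cite[Section 2]{Wu-KV}.) The two components then become a single copy of $K$, colored by the direct sum of $\ad$ and the trivial module. Thus $A(K)|_{a=q^N}$ is the invariant of $K$ colored by $\ad$. In particular, a change of framing multiplies $A(K)$ by a power of $a^2$.

\begin{lemma}\label{lemma-double}
If $\deg A(K)>0$, then $d_R(W(K))=\deg A(K)+2$ for every Whitehead double $W(K)$.
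\end{lemma}

\begin{proof}
Apply \eqref{HOMFLY-skein} at one crossing of the clasp. Switching this crossing gives an unknot. Smoothing it gives, up to curls, the link $K^{\uparrow\downarrow}$ for some framing of $K$. So there are integers $i,j,l$ such that
\[
R(W(K))=a^i\delta\pm a^jz\,(1+a^{2l}A(K)).
\]
Since $\deg\delta=-1$, we get $\deg R(W(K))=\deg A(K)+1$. Now use \eqref{eq-degrees}.
\end{proof}

\begin{remark}\label{remark-Rudolph}
Rudolph \cite{Rudolph} proved that $A(K)\equiv P(K)^2 \pmod 2$; see also \cite{MR}. By Lemma \ref{lemma-double}, Question \ref{question-KS} essentially asks whether the two sides of this congruence have the same degree before they are reduced modulo $2$.
\end{remark}

\subsection{States and their weights} A state records one partition for each block and one for the whole braid.

\begin{definition}\label{def-state}
A state is a tuple of partitions $s=(\lambda^1,\lambda^2,\lambda^3,\lambda^4;\Lambda)$ such that
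\begin{enumerate}[(i)]
\item $|\lambda^i|\leq m_i$ for $i=1,2,3,4$, and $|\Lambda|\leq 11$,
\item $\Lambda_1\leq\lambda^1_1+\lambda^2_1+\lambda^3_1+\lambda^4_1$.
\end{enumerate}
We call $s$ odd if $|\Lambda|$ is odd. The weight and the monomial of $s$ are
\begin{equation}\label{eq-weight}
\wt(s)=c(\Lambda)-5\sum_{i=1}^4c(\lambda^i), \qquad \xi(s)=a^{44+|\Lambda|-5\sum_i|\lambda^i|}\,q^{2\wt(s)}.
\end{equation}
We define two finite sets of monomials by
\[
\Xi_P=\{\xi(s)~|~s\text{ is an odd state}\}, \qquad \Xi_A=\{\xi(s)\xi(s')~|~s,s'\text{ are states}\}.
\]
\end{definition}

\begin{proposition}\label{prop-state-sum}
There are elements $p_\xi$ and $r_\xi$ of $\Q(a,q)$, independent of $k$, such that
\begin{equation}\label{eq-state-sum}
P(K_k)=\sum_{\xi\in\Xi_P}p_\xi\,\xi^k, \qquad A(K_k)=\sum_{\xi\in\Xi_A}r_\xi\,\xi^k
\end{equation}
for all $k\geq0$. Moreover, for large $N$,
\begin{equation}\label{eq-coefficient}
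r_\xi|_{a=q^N}=\tr_q(\gamma\,\Pi_\xi),
\end{equation}
where $\Pi_\xi$ is the spectral projection of $\omega$ on $\ad^{\otimes 11}$ for the eigenvalue $\xi|_{a=q^N}$.
\end{proposition}

\begin{proof}
Let $E$ be $V_{(1)}$ or $\ad$. Decompose $E^{\otimes m_i}$ into simple summands $E_i$ for each block, and then decompose each product $E_1\otimes E_2\otimes E_3\otimes E_4$ into simple summands $E'$. By (b), the braid $\omega$ acts on $E'$ by the scalar
\begin{equation}\label{eq-eigenvalue}
\theta_{E'}\theta_E^{-11}\prod_{i=1}^4(\theta_{E_i}\theta_E^{-m_i})^{-5}=\theta_E^{44}\,\theta_{E'}\prod_{i=1}^4\theta_{E_i}^{-5}.
\end{equation}
So $\omega$ is diagonalizable on $E^{\otimes 11}$.

Suppose $E=\ad$, and write $E_i=V_{\lambda^i,\mu^i}$ and $E'=V_{\Lambda,\Lambda'}$. By (d) and (e), the tuples $s=(\lambda^1,\dots,\lambda^4;\Lambda)$ and $s'=(\mu^1,\dots,\mu^4;\Lambda')$ are states. The scalar \eqref{eq-eigenvalue} is $\xi(s)\xi(s')|_{a=q^N}$. For large $N$, the elements of $\Xi_A$ stay distinct under the substitution $a=q^N$. Hence
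\begin{equation}\label{eq-state-sum-N}
A(K_k)|_{a=q^N}=\tr_q(\gamma\,\omega^k)=\sum_{\xi\in\Xi_A}\tr_q(\gamma\,\Pi_\xi)\,\xi^k|_{a=q^N},
\end{equation}
where some of the projections $\Pi_\xi$ may be zero.

Define the $r_\xi\in\Q(a,q)$ by requiring the second equation in \eqref{eq-state-sum} for $0\leq k<\#\Xi_A$. This is a Vandermonde system, and it remains non-singular at $a=q^N$ for large $N$. Comparing it with \eqref{eq-state-sum-N} gives \eqref{eq-coefficient}. So, for each $k\geq0$, the second equation in \eqref{eq-state-sum} holds at $a=q^N$ for infinitely many $N$. Therefore it holds in $\Q(a,q)$.

Suppose $E=V_{(1)}$, and write $E_i=V_{\lambda^i}$ and $E'=V_\Lambda$. By (d) and (e), the tuple $s=(\lambda^1,\dots,\lambda^4;\Lambda)$ is a state. It is odd because $|\Lambda|\equiv 11\pmod 2$. The scalar \eqref{eq-eigenvalue} is $\xi(s)|_{a=q^{N-1}}$, and the same Vandermonde argument gives the first equation in \eqref{eq-state-sum}.
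\end{proof}

Consider the state
\begin{equation}\label{eq-leading-state}
s_0=\big((1^3),(1^3),(1^3),(1^2);(4,4)\big).
\end{equation}
It is not odd. The next lemma shows that it outweighs every other state.

\begin{lemma}\label{lemma-weights}
We have $\wt(s_0)=58$, and $\wt(s)\leq 56$ for every state $s\neq s_0$.
\end{lemma}

\begin{proof}
The values of $c$ on partitions with at most three boxes are as follows.
\[
\begin{array}{c|ccccccc}
\lambda & \emptyset & (1) & (1^2) & (2) & (1^3) & (2,1) & (3) \\ \hline
c(\lambda) & 0 & 0 & -1 & 1 & -3 & 0 & 3
\end{array}
\]
Since $c((4,4))=8$, we get $\wt(s_0)=8+5\cdot10=58$.

Let $s=(\lambda^1,\dots,\lambda^4;\Lambda)$ be a state, and put $l=\Lambda_1$. The table shows that
\begin{equation}\label{eq-block-bound-1}
\sum_ic(\lambda^i)\geq-10, \quad\text{with equality only if }\lambda^i=(1^{m_i})\text{ for all } i.
\end{equation}
It also shows that $c(\lambda^i)\geq c((1^{m_i}))+2(\lambda^i_1-1)$ for each $i$. By condition (ii) of Definition \ref{def-state}, this implies
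\begin{equation}\label{eq-block-bound-2}
\sum_ic(\lambda^i)\geq-10+2(l-4).
\end{equation}

Since $|\Lambda|\leq 11$, we have $\Lambda_2\leq5$ and $\Lambda_3\leq3$. In \eqref{eq-content}, the first row of $\Lambda$ contributes $l(l-1)/2$. The second row contributes $0,-1,-1,0,2,5$ when its length is $0,1,2,3,4,5$, respectively. Every further non-empty row contributes at most $-2$.

\emph{Case 1: $5\leq l\leq 11$.} In this range, $c(\Lambda)\leq l(l-1)/2+5\leq 10l-34$. By \eqref{eq-block-bound-2},
\[
\wt(s)\leq(10l-34)+50-10(l-4)=56.
\]

\emph{Case 2: $l\leq4$ and $\Lambda\neq(4,4)$.} The first row contributes at most $6$. Either $\Lambda_2\leq3$, or $\Lambda_2=4$ and $\Lambda$ has a third row. In both situations, the rows after the first contribute at most $0$ in total. By \eqref{eq-block-bound-1}, $\wt(s)\leq 6+50=56$.

\emph{Case 3: $\Lambda=(4,4)$ and $s\neq s_0$.} Now the inequality \eqref{eq-block-bound-1} is strict, and $\wt(s)\leq8+45=53$.
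\end{proof}

\section{Hyperbolic Counterexamples}\label{sec-examples}

By Lemma \ref{lemma-weights}, the monomial $\xi_0=\xi(s_0)^2$ has degree $232$ and arises only from the pair $(s_0,s_0)$. Every other element of $\Xi_A$ has degree at most $228$, and every element of $\Xi_P$ has degree at most $112$. What is left is to show that $\xi_0$ has a non-zero coefficient in \eqref{eq-state-sum} and that $K_k$ is hyperbolic.

\subsection{Restriction to $\gl(2)\times\gl(N-4)\times\gl(2)$}\label{subsec-restriction} We show that the coefficient is non-zero by computing a trace at $q=1$.

\begin{proposition}\label{prop-nonzero}
The coefficient $r_{\xi_0}$ in \eqref{eq-state-sum} is not zero.
\end{proposition}

\begin{proof}
Fix a large $N$ and put
\[
X=V_{(1^3),(1^3)}\subset\ad^{\otimes3}, \qquad Y=V_{(1^2),(1^2)}\subset\ad^{\otimes2}, \qquad Z=V_{(4,4),(4,4)}.
\]
By (d), the summands $X$ and $Y$ have multiplicity one. Let $\Pi$ be the tensor product of the four corresponding isotypic projections. It projects $\ad^{\otimes 11}$ onto $X\otimes X\otimes X\otimes Y$. By the proof of Proposition \ref{prop-state-sum}, $\Pi_{\xi_0}$ is the composition of $\Pi$ with the projection onto the $Z$-isotypic part of $\ad^{\otimes 11}$. So \eqref{eq-coefficient} becomes
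\begin{equation}\label{eq-leading-coefficient}
r_{\xi_0}|_{a=q^N}=\dim_qZ\cdot\tr(\Pi\gamma\Pi\,|\,\mathcal{H}),
\end{equation}
where $\mathcal{H}\subset X^{\otimes3}\otimes Y$ is the space of highest weight vectors whose weight is the highest weight of $Z$. We have $\dim_qZ\neq0$. By (c), it suffices to show that the trace in \eqref{eq-leading-coefficient} is non-zero at $q=1$. For the rest of the proof, all modules are classical $\gl(N)$-modules, and braids act by permuting tensor factors.

\emph{Step One: The space $\mathcal{H}$.} Let
\[
h=\mathrm{diag}(1,1,0,\dots,0,-1,-1)\in\gl(N),
\]
and let $\C^N=U_+\oplus M\oplus U_-$ be its decomposition into eigenspaces. The centralizer of $h$ is $\mathfrak{l}=\gl(U_+)\times\gl(M)\times\gl(U_-)$. For a module $E$, let $E^{\mathrm{top}}$ be the eigenspace of the largest eigenvalue of $h$ on $E$. This construction commutes with tensor products. If $E$ is simple, then $E^{\mathrm{top}}$ is the simple $\mathfrak{l}$-module with the same highest weight. Writing $\chi=\det U_+\otimes(\det U_-)^{-1}$, we find
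\begin{equation}\label{eq-top}
X^{\mathrm{top}}\cong\chi\otimes\mathfrak{sl}(M), \qquad Y^{\mathrm{top}}\cong\chi, \qquad Z^{\mathrm{top}}\cong\chi^4.
\end{equation}
The eigenvalues of $h$ on these three spaces are $4$, $4$ and $16$. Hence
\[
\mathcal{H}\subset(X^{\otimes3}\otimes Y)^{\mathrm{top}}\cong\chi^4\otimes\mathfrak{sl}(M)^{\otimes3}.
\]
Positive root vectors outside $\mathfrak{l}$ raise the eigenvalue of $h$, so they annihilate this top space. Thus $\mathcal{H}$ consists of all the $\mathfrak{l}$-highest weight vectors of weight $\chi^4$ in it. That is,
\begin{equation}\label{eq-H}
\mathcal{H}\cong(\mathfrak{sl}(M)^{\otimes3})^{\gl(M)}.
\end{equation}
Identify $\mathfrak{sl}(M)$ with its dual by the trace form. Since $\dim M\geq3$, classical invariant theory shows that the right side of \eqref{eq-H} has a basis consisting of the two trilinear forms
\begin{equation}\label{eq-basis}
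\tr(x_1x_2x_3) \quad\text{and}\quad \tr(x_1x_3x_2).
\end{equation}

\emph{Step Two: The action of $\gamma'$.} Let $e_1,\dots,e_N$ be the standard basis of $\C^N$, and put $f_i=e_{N+1-i}^*$. By reordering factors, regard $\ad^{\otimes m}$ as a subspace of $(\C^N)^{\otimes m}\otimes((\C^N)^*)^{\otimes m}$. A permutation of the $m$ copies of $\ad$ acts on both of these tensor powers simultaneously. Then
\begin{equation}\label{eq-hw-vectors}
v_X=(e_1\wedge e_2\wedge e_3)\otimes(f_1\wedge f_2\wedge f_3), \qquad v_Y=(e_1\wedge e_2)\otimes(f_1\wedge f_2)
\end{equation}
are highest weight vectors of $X$ and $Y$, where a wedge product stands for the alternating sum of tensors. A transposition changes the sign of both factors of $v_X$, and likewise of $v_Y$. So $\sigma_1$, $\sigma_2$ and $\sigma_{10}$ act trivially on $X^{\otimes3}\otimes Y$. The braid $\eta$ permutes the three copies of $X$ cyclically, and so it fixes both forms in \eqref{eq-basis}. Therefore $\gamma'$ commutes with $\Pi$ and acts on $\mathcal{H}$ as the identity.

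\emph{Step Three: The action of $\sigma_9$.} On $X^{\otimes3}\otimes Y$, we have $\Pi\sigma_9\Pi=\mathrm{id}_{X\otimes X}\otimes\phi$ for an endomorphism $\phi$ of the module $X\otimes Y$. By \eqref{eq-top}, the $\mathfrak{l}$-module $(X\otimes Y)^{\mathrm{top}}\cong\chi^2\otimes\mathfrak{sl}(M)$ is simple. So $\phi$ acts on it by a scalar $t$, and $\Pi\sigma_9\Pi$ acts on $\mathcal{H}$ by the same scalar.

We compute $t$ on the vector $v_X\otimes v_Y$. Isotypic projections are orthogonal for the standard Hermitian inner product. The $e$-part and the $f$-part of $v_X\otimes v_Y$ make equal contributions, so
\[
t=\left(\frac{\langle T u,u\rangle}{\langle u,u\rangle}\right)^2, \qquad u=(e_1\wedge e_2\wedge e_3)\otimes(e_1\wedge e_2)\in(\C^N)^{\otimes5},
\]
where $T$ exchanges the third and the fourth factors. The vector $u$ is a signed sum of $12$ orthonormal basis tensors. In four of them, the third and the fourth indices agree, and these are fixed by $T$. Each of the other eight is sent to a tensor with a repeated index among its first three, which is orthogonal to $u$. Hence $t=(4/12)^2=1/9$.

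Combining the three steps, the trace in \eqref{eq-leading-coefficient} has the value $t\cdot\dim\mathcal{H}=2/9$ at $q=1$.
\end{proof}

\begin{remark}
The parity that separates the two polynomials is visible in \eqref{eq-H}. Three copies of an adjoint module have invariants, whereas three copies of the vector module of a large orthogonal algebra have none. The two invariants \eqref{eq-basis} contribute equally. This agrees with Rudolph's congruence, by which every coefficient of $A(K_k)$ in a $z$-degree above $2\,d_P(K_k)$ is even.
\end{remark}

\subsection{Hyperbolicity} In the Dehornoy ordering, $\alpha<_D\beta$ holds whenever $\alpha^{-1}\beta$ can be written as a word that contains $\sigma_1$ but not $\sigma_1^{-1}$. We use the following result of Ito.

\begin{theorem}\cite[Theorem 1.3]{Ito}\label{thm-Ito}
Let $\beta$ be a pseudo-Anosov braid whose closure is a knot. If $\Delta^4<_D\beta$, then this knot is hyperbolic.
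\end{theorem}

\begin{lemma}\label{lemma-hyperbolic}
The knot $K_k$ is hyperbolic for all sufficiently large $k$.
\end{lemma}

\begin{proof}
Let $\pi$ be the permutation of $\beta_k$. It is an $11$-cycle and does not depend on $k$. If $\beta_k$ were reducible, then the outermost curves of a reducing system would divide the $11$ punctures into sets of a common size between $2$ and $10$. This is impossible since $11$ is prime.

If $\beta_k$ were periodic, then the periodic pure braid $\beta_k^{11}$ would be a power of $\Delta^2$. All pairs of its strands would then have the same linking number. Now $\beta_k^{11}$ is the product of $\gamma^{11}$ and the pure braids $\gamma^{-i}\omega^k\gamma^i$ with $0\leq i\leq10$. So the linking number of its strands $x$ and $y$ is
\begin{equation}\label{eq-linking}
\ell(x,y)+11k-5k\cdot n(x,y),
\end{equation}
where $\ell(x,y)$ is their linking number in $\gamma^{11}$, and $n(x,y)$ is the number of $i\in\zed/11\zed$ for which $\pi^i(x)$ and $\pi^i(y)$ lie in the same block. Exactly $10$ of the $55$ pairs of strands lie within a block. So the average of $n$ over all pairs is $11\cdot10/55=2$. On the other hand, \eqref{eq-braids} shows that $\{10,11\}$ is the only pair of the form $\{x,\pi(x)\}$ that lies within a block. So $n(x,\pi(x))=1$. Hence $n$ is not constant, and neither is \eqref{eq-linking} when $k$ is large. By the Nielsen-Thurston classification, $\beta_k$ is pseudo-Anosov for large $k$.

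Finally, write $\tau=(\sigma_1\sigma_2)^3\tau'$, where $\tau'$ is a word in $\sigma_4,\dots,\sigma_{10}$. Since $\Delta^2$ is central and $\Delta\sigma_i=\sigma_{11-i}\Delta$, we have
\[
\Delta^{-(2k-2)}\beta_k=\gamma\,\Delta^2\tau^{-5k}=\gamma\,\Delta\,(\sigma_{10}\sigma_9)^{-15k}\,\Delta\,(\tau')^{-5k}.
\]
The braids $\gamma$ and $\Delta$ are positive, so the last word contains $\sigma_1$ but not $\sigma_1^{-1}$. Thus $\Delta^{2k-2}<_D\beta_k$, and Theorem \ref{thm-Ito} applies for large $k$.
\end{proof}

\subsection{Comparing the degrees}\label{subsec-proof} We now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm-main}]
The state $s_0$ is not odd. So Lemma \ref{lemma-weights} gives $\deg\xi\leq112$ for all $\xi\in\Xi_P$. By \eqref{eq-degrees} and Proposition \ref{prop-state-sum},
\[
d_P(K_k)=\deg P(K_k)\leq112k+C_2, \qquad\text{where } C_2=\max_{\xi\in\Xi_P}\deg p_\xi.
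\]

In the state sum for $A(K_k)$, the monomial $\xi_0$ has degree $232$, and all other monomials have degree at most $228$. By Proposition \ref{prop-nonzero}, $r_{\xi_0}\neq0$. The coefficients do not depend on $k$. So, for large $k$,
\[
\deg A(K_k)=232k+\deg r_{\xi_0}>0.
\]
Lemma \ref{lemma-double} now gives $d_R(W(K_k))=232k+C_1$ with $C_1=\deg r_{\xi_0}+2$. This proves \eqref{eq-main}, and hence
\[
d_R(W(K_k))-2\,d_P(K_k)\geq8k+C_1-2C_2.
\]
By Lemma \ref{lemma-hyperbolic}, the knot $K_k$ is hyperbolic, and in particular non-trivial, for large $k$.
\end{proof}

Theorem \ref{thm-main} rules out the inequality ``$\leq$'' in \eqref{eq-KS}, even up to an additive constant. It says nothing about the opposite inequality. By Remark \ref{remark-Rudolph} and Lemma \ref{lemma-double}, that inequality holds whenever $d_P(K)>0$ and the coefficient of the highest power of $z$ in $P(K)$ is not divisible by $2$.

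\begin{question}
Does every non-trivial knot $K$ satisfy $d_R(W(K))\geq2\,d_P(K)+2$?
\end{question}

\end{document}
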